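# Rigid and flexible polyhedra in isotropic and Euclidean geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use isotropic geometry to find how far Cauchy's rigidity theorem reaches beyond convexity. We show that in isotropic geometry every polyhedral graph over a convex polygon is rigid once its boundary is fixed. We deduce that in Euclidean geometry all polyhedra close enough to an arbitrarily triangulated convex surface are rigid, and so are all graphs with a fixed planar convex boundary and explicitly bounded slopes. In the opposite direction, we construct a flexible star-shaped polyhedron with nine vertices. We also disprove the isotropic bellows conjecture.

## 1 Introduction

This paper is motivated by the question of how close to convex a flexible polyhedron can be. Convex polyhedra are rigid by Cauchy's theorem [1], and infinitesimally rigid by the theorems of Dehn [2] and Alexandrov [3]. Connelly [4] proved that a convex surface stays rigid if one triangulates it arbitrarily, with new vertices inside the faces. Connelly and Gortler [5] strengthened this to prestress stability. On the other side are Bricard's self-intersecting flexible octahedra [6] and the embedded flexible polyhedra that began with [7] and now have as few as eight vertices [8].

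The results of [4, 5] do not settle what happens *near* a triangulated convex surface. A vertex inside a face destroys infinitesimal rigidity, and what remains is that the surface is an isolated real solution of the edge length equations. Such a solution can open into a small curve under perturbation, as $x^2+y^2=0$ does. The estimates of [9] confine the motions of nearby frameworks but do not exclude them, and a rigid polyhedron can indeed be a limit of flexible ones [10].

We approach the question through *isotropic geometry*, where distances are measured in the projection to the plane $z=0$ and isometries are also required to preserve the isotropic Gaussian curvature [11]. Pirahmad, Pottmann, and Skopenkov [12] classified the flexible quad nets in this geometry under convexity assumptions, and such nets now serve as initial guesses for computing Euclidean mechanisms [13]. Here we use the isotropic model to prove exact Euclidean theorems.

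Call the graph of a piecewise linear function on a triangulated convex polygon a *terrain*. Our starting point is that every terrain with fixed boundary is rigid in isotropic geometry, however non-convex it is (Theorem 1). This leads to our main result: **Cauchy's theorem is stable**. All polyhedra close enough to an arbitrarily triangulated convex surface are rigid in Euclidean geometry (Theorem 2). For terrains we give an explicit bound on the slopes that forces rigidity (Theorem 3).

Some closeness is necessary: **there are flexible terrains with fixed boundary, and flexible star-shaped polyhedra** (Theorem 4). We know of no earlier example of either. By contrast, a polyhedron that is star-shaped with respect to a vertex and has its vertices in convex position is infinitesimally rigid [14].

Finally, we turn to the closed flexible polyhedra of isotropic geometry, which are the subject of [12, Problems 4 and 5]. We characterize their top views and show that **the isotropic bellows conjecture is false**, in contrast to Sabitov's theorem [15]. It fails for an embedded octahedron, and for almost all projective images of a flexible polyhedron with non-overlapping edges in the top view (Theorems 5 and 6).

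The rigidity proofs combine two familiar ideas. One is the Lorentzian signature of the area of a polygon with given side directions, which goes back to Minkowski. It has been used for the infinitesimal rigidity of convex surfaces (see [16]) and for origami vertices [17, 18]. The other is to treat the faces of a convex surface one at a time by a positive quadratic form, as in [4, 5]. The new step is that together they control *complex* solutions, and a bounded complex algebraic set is finite. The flexible example uses the known cancellation of congruent sectors in a suspension [6, 19, 20]. What is new is a choice of sectors for which the suspension becomes a graph after one face is removed.

**Organization of the paper.** Section 2 recalls the curvature and relates it to Euclidean edge lengths. Sections 3 and 4 treat rigidity in isotropic and Euclidean geometry. Sections 5 and 6 construct flexible polyhedra in the two geometries and can be read without the preceding rigidity proofs. Section 7 lists open problems.

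## 2 Preliminaries

### 2.1 Polyhedra and terrains

A *polyhedron* is a map from a triangulated closed connected oriented surface to $\mathbb R^3$ that is affine and injective on each triangle. Polygonal faces are triangulated when needed. An embedded polyhedron is *star-shaped* if, for some point off the planes of its faces, each ray from that point meets the surface exactly once.

The *top view* of a point $(x,y,z)$ is $(x,y)$. The top view of a vertex $v$ is denoted by $p_v$, and its *height* by $z_v$. A *terrain* is the graph of a continuous function on a triangulated convex polygon $D$ that is affine on each triangle. We identify this function with the collection $z=(z_v)$.

We often allow complex coordinates. Then $a\cdot b$ is the bilinear scalar product and $|a|$ is the Hermitian norm. The counterclockwise rotation of the plane through $\pi/2$ is denoted by $J$.

### 2.2 Discrete isotropic Gaussian curvature

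Fix a top view in which no face degenerates. Heights $z$ determine a gradient $g_f$ on each face $f$. The number $|g_f|$ is the *slope* of $f$. In the language of [12], $g_f$ is the top view of the point metric dual to the plane of $f$.

**Definition 1.** (Cf. [12, Definition 2].) Let $f_1,\dots,f_d,f_{d+1}=f_1$ be the consecutive faces around a non-boundary vertex $v$. The *curvature* at $v$ is
$$\Omega_v(z):=\frac12\sum_{j=1}^d\det(g_{f_j},g_{f_{j+1}}).$$

For terrains we list the faces counterclockwise. The curvature is a quadratic form in $z$. We write $\Omega_v(a,b)$ for the corresponding symmetric bilinear form and extend both to complex heights.

If faces $f',f$ share an edge whose top view has unit direction $\tau$, then $g_f\cdot\tau=g_{f'}\cdot\tau$. Computing in the basis $\tau,J\tau$, we get
$$\det(g_{f'},g_f)=(g_f\cdot\tau)(g_f\cdot J\tau)-(g_{f'}\cdot\tau)(g_{f'}\cdot J\tau).\tag{1}$$

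The next lemma is a discrete form of the Theorema Egregium at a flat surface; cf. [17, 18].

**Lemma 1.** *Let heights $z_v\in\mathbb C$ and vectors $u_v\in\mathbb C^2$ satisfy*
$$2(p_v-p_w)\cdot(u_v-u_w)+(z_v-z_w)^2=0\tag{2}$$
*for each edge $vw$. Then $\Omega_v(z)=0$ at each non-boundary vertex.*

*Proof.* Let $U_f$ be the differential of the affine interpolation of $u$ on a face $f$. By (2), the quadratic form $\tau\mapsto2\tau\cdot U_f\tau+(g_f\cdot\tau)^2$ vanishes in three directions, hence identically. So $U_f=-\frac12g_fg_f^T+\omega_fJ$ for some number $\omega_f$.

Along a common edge of $f'$ and $f$ we have $U_f\tau=U_{f'}\tau$. Taking the scalar product with $J\tau$ and using (1), we get $\omega_f-\omega_{f'}=\frac12\det(g_{f'},g_f)$. Summing around $v$ gives the result. ∎

## 3 Rigidity in isotropic geometry

### 3.1 Definition

In isotropic space $I^3$ we consider only surfaces without vertical faces. An isometric deformation in the sense of [12, Definition 4] keeps each face isotropically congruent to itself and preserves the curvatures. The top view of each face then moves rigidly. Since neighboring faces share an edge, the whole top view moves rigidly, and we may keep it fixed. This leaves the following.

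**Definition 2.** An *isotropic isometric deformation* of a polyhedron or a terrain is a continuous family of real heights $z(t)$ such that $\Omega_v(z(t))$ is constant for each non-boundary vertex $v$. It is *trivial* if $z(t)-z(0)$ is an affine function of the top view for each $t$. A polyhedron is *flexible in $I^3$* if it has a nontrivial deformation. A terrain is *rigid in $I^3$* if each deformation fixing the boundary heights is constant.

### 3.2 Statement of the results

A non-boundary vertex of a terrain is a *pit* or a *peak* if the mean of the directional derivatives of $z$ at this vertex is positive or negative, respectively.

**Theorem 1.** *Let a triangulated convex polygon have $k$ non-boundary vertices. Prescribe real heights at the boundary vertices and real curvatures $c_v$ at the others.*

*(i) At most $2^k$ terrains have these data. In particular, every terrain is rigid in $I^3$.*

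*(ii) If all $c_v>0$, then for each way of marking the non-boundary vertices as pits and peaks, exactly one terrain has these data and this marking.*

Part (ii) is a non-convex counterpart of the Dirichlet problem for the discrete Monge–Ampère equation, with the triangulation prescribed. A similar count of $2^k$ was conjectured for the branches of a triangulated origami in [18].

The theorem and its Euclidean consequences rest on one estimate, whose constant does not depend on the triangulation.

**Proposition 1.** *Let $D$ be a triangulated convex polygon of diameter $1$. If complex heights $z$ vanish on $\partial D$, then*
$$\int_D|\nabla z|^2\le\sum_{v\notin\partial D}|\Omega_v(z)|.$$

### 3.3 Proof of the results

If $z$ vanishes on $\partial D$, we extend it by zero and regard the exterior of $D$ as one more face, with gradient $0$. This defines $\Omega_v(z)$ at boundary vertices too.

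**Lemma 2.** *For real heights on a triangulated convex polygon, the following hold.*

*(a) At a non-boundary vertex, $\Omega_v=\pi\lambda_v^2-\Phi_v$, where $\lambda_v$ is the mean of the directional derivatives at $v$ and $\Phi_v$ is a positive semidefinite quadratic form.*

*(b) If $\Omega_v(a,b)=0$ at a non-boundary vertex, then $\min\{\Omega_v(a),\Omega_v(b)\}\le0$.*

*(c) If $z$ vanishes on $\partial D$, then $\Omega_v(z)\le0$ at each boundary vertex.*

*Proof.* Let $h(\varphi)$ be the derivative of $z$ at $p_v$ in the direction $\tau=(\cos\varphi,\sin\varphi)$. Within a face $f$ we have $h=g_f\cdot\tau$ and $h'=g_f\cdot J\tau$, so $(hh')'=h'^2-h^2$. By (1), the jumps of $hh'$ at the edges add up to $2\Omega_v(z)$. Therefore
$$2\Omega_v(z)=\int_0^{2\pi}(h^2-h'^2)\,d\varphi.$$
Wirtinger's inequality for $h-\lambda_v$ gives (a). At a boundary vertex, the continuous function $h$ vanishes outside an interval of length at most $\pi$. Wirtinger's inequality for such functions gives (c).

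If (b) failed, $\Omega_v$ would be positive definite on the two-dimensional span of $a$ and $b$. This span contains a nonzero vector with $\lambda_v=0$, which contradicts (a). ∎

**Lemma 3.** *If real heights $z$ vanish on $\partial D$, then for each constant $R$,*
$$\sum_v(R^2-|p_v|^2)\,\Omega_v(z)=\int_D|\nabla z|^2,\tag{3}$$
*where the sum includes the boundary vertices. In particular, if also $\Omega_v(z)\le0$ at all non-boundary vertices, then $z=0$.*

*Proof.* Take an edge directed from $v$ to $w$, with midpoint $q$, face $f$ on its left, and face $f'$ on its right. It contributes $\frac12\det(g_{f'},g_f)$ to $\Omega_v$ and the opposite number to $\Omega_w$. Its contribution to the left side of (3) is thus $\det(g_{f'},g_f)\,q\cdot(p_w-p_v)$. By the identity
$$\det(g_{f'},g_f)\,q=\det(q,g_f)\,g_{f'}-\det(q,g_{f'})\,g_f,$$
this equals $(z_w-z_v)\bigl(\det(q,g_f)-\det(q,g_{f'})\bigr)$. Collecting the terms by faces and applying Stokes' theorem, we get
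$$\sum_f\oint_{\partial f}\det(p,g_f)\,dz=\sum_f|g_f|^2\operatorname{Area}(f).$$
This proves (3). For the last assertion, take $R$ large and use Lemma 2(c). ∎

*Proof of Proposition 1.* Write $z=a+ib$. We claim that at a non-boundary vertex
$$\Omega_v(a)+\Omega_v(b)\le|\Omega_v(z)|.\tag{4}$$
The left side equals $\Omega_v(z,\bar z)$, so neither side changes when $z$ is multiplied by a complex number of modulus $1$. Hence we may assume that
$$\Omega_v(z)=\Omega_v(a)-\Omega_v(b)+2i\,\Omega_v(a,b)$$
is real. By Lemma 2(b), one of $\Omega_v(a),\Omega_v(b)$ is then non-positive, and (4) follows.

Place the origin in $D$ and take $R=1$, so that the weights in (3) lie in $[0,1]$. Add the identities (3) for $a$ and $b$. Drop the boundary terms by Lemma 2(c), and estimate the others by (4). ∎

*Proof of Theorem 1.* The conditions $\Omega_v(z)=c_v$ are $k$ quadratic equations in $k$ unknown heights. Their leading parts are the forms $\Omega_v$ restricted to heights vanishing on the boundary. By Proposition 1, these forms have no nonzero common complex root. By Bézout's theorem, the system has exactly $2^k$ complex solutions counted with multiplicities. This proves (i).

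Now let all $c_v>0$. If $z=a+ib$ is a solution, then $b$ vanishes on the boundary, $\Omega_v(a,b)=0$, and $\Omega_v(a)>\Omega_v(b)$. By Lemmas 2(b) and 3 we get $b=0$. So all solutions are real.

They are also simple. A real vector $w$ in the kernel of the Jacobian matrix satisfies $\Omega_v(z,w)=0$, while $\Omega_v(z)>0$. The same two lemmas give $w=0$. Thus there are $2^k$ distinct terrains, and by Lemma 2(a) each of their non-boundary vertices is a pit or a peak.

It remains to show that two solutions $z,z'$ with the same marking coincide. The two cones $\pm\sqrt\pi\,\lambda_v>\sqrt{\Phi_v}$ are convex, so $\Omega_v(z+z')>0$. Since $\Omega_v(z+z',z-z')=c_v-c_v=0$, Lemmas 2(b) and 3 give $z=z'$. ∎

## 4 Rigidity in Euclidean geometry

### 4.1 Definition

**Definition 3.** A *flexion* of a polyhedron is a continuous motion of its vertices in $\mathbb R^3$ that preserves the Euclidean edge lengths. The polyhedron is *rigid* if it stays congruent to itself in each flexion, and *flexible* otherwise. For a terrain we require in addition that the boundary vertices stay fixed. Its other vertices may move in any direction.

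### 4.2 Statement of the results

Let a convex polyhedron have nonempty interior. We call its maximal planar faces *natural*. In a triangulation of its boundary, vertices may lie anywhere. Those in the relative interior of a natural face are called *flat*.

**Theorem 2.** *Let $P_0$ be an arbitrarily triangulated boundary of a convex polyhedron, with $k$ flat vertices. Then there is $\varepsilon>0$ such that every polyhedron with the same triangulation, whose vertices are within $\varepsilon$ of the corresponding vertices of $P_0$, is rigid. Among these polyhedra, at most $2^k$ pairwise non-congruent ones can have the same edge lengths.*

The rigidity of $P_0$ itself is the result of Connelly [4].

**Remark 1.** Theorem 2 fails for doubly covered polygons. Lift the vertices of a regular hexagon to small generic heights, equal at opposite vertices. The octahedron whose non-edges are the three long diagonals is line-symmetric, hence flexible [6]. As the heights tend to zero, it tends to the doubly covered hexagon.

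**Theorem 3.** *Let a terrain over a convex polygon $D$ have its boundary in the plane $z=0$. Let $\mu$ be the smallest area of a triangle of $D$, divided by the squared diameter of $D$. If the sum of the squared slopes of the faces is at most $\mu^2/100$, then the terrain is rigid. In particular, it is rigid if all slopes are at most $\mu^{3/2}/10$.*

So every terrain with its boundary in the plane $z=0$ becomes rigid after a sufficiently strong vertical compression, although such a compression preserves infinitesimal flexibility.

### 4.3 Proof of the results

We use two known theorems.

**(A)** A triangulated boundary of a convex polyhedron without flat vertices is infinitesimally rigid. Vertices on the natural edges are allowed. See [3, Chapter 10] and [5, Section 1].

**(B)** Give the coordinates in $\mathbb C^r$ positive integer weights $w_1,\dots,w_r$. Let each component of a polynomial map $L\colon\mathbb C^r\to\mathbb C^r$ be a weighted homogeneous polynomial of degree $d$ plus terms of higher weight. Suppose that the parts of degree $d$ have no common root except $0$. Then $L$ has multiplicity $d^r/(w_1\cdots w_r)$ at the origin, and in some neighborhood of the origin each fiber of $L$ has at most this many points. See [21, §§5 and 12].

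**Lemma 4.** *Up to an infinitesimal congruence, the infinitesimal flexions of $P_0$ are exactly the vector fields that vanish at the non-flat vertices and are normal to the natural faces at the flat ones.*

*Proof.* Such fields are clearly infinitesimal flexions. Conversely, let $\xi$ be an infinitesimal flexion and $F$ a natural face. A triangulated polygon is infinitesimally rigid in its plane. So the component of $\xi$ parallel to $F$ is an infinitesimal congruence of that plane, and $\xi$ preserves all distances between the vertices in $F$ to first order.

Retriangulate each natural face using exactly the vertices on its boundary. By (A), the restriction of $\xi$ to these vertices is an infinitesimal congruence of space. Subtract it. The component of $\xi$ parallel to $F$ now vanishes on $\partial F$, hence on all of $F$. ∎

*Proof of Theorem 2.* Let $P_0$ have $n$ vertices $P_v$, and hence $r=3n-6$ edges. Choose three non-collinear corners of the convex polyhedron. Let $\Sigma\cong\mathbb C^r$ be the space of complex displacements $x=(x_v)$ that fix the first corner, keep the second on the line through the first two, and keep the third in the plane through all three. Each polyhedron near $P_0$ is moved into $P_0+\Sigma$ by a unique congruence near the identity, which depends continuously on the polyhedron.

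The changes of the squared edge lengths form a map $L\colon\Sigma\to\mathbb C^r$, where
$$L(x)=Ax+Q(x),\qquad (Ax)_{vw}=2(P_v-P_w)\cdot(x_v-x_w),\qquad Q(x)_{vw}=(x_v-x_w)\cdot(x_v-x_w).$$
By Lemma 4, the kernel of $A$ has dimension $k$ and consists of the complex normal displacements of the flat vertices. Choose a complement to it and write $x=\xi+\eta$ with $\xi\in\ker A$ and $\eta$ in the complement. Give the coordinates of $\xi$ weight $1$ and those of $\eta$ weight $2$. The part of $L$ of degree $2$ is $A\eta+Q(\xi)$, and all other terms have higher weight.

Suppose that $A\eta+Q(\xi)=0$. Take a natural face $F$ and choose Cartesian coordinates in which it is horizontal. At the vertices in $F$, write $\xi_v=(0,0,z_v)$ and let $u_v$ be the horizontal component of $\eta_v$. For the edges in $F$, our equation is exactly (2). By Lemma 1, $\Omega_v(z)=0$ at all flat vertices of $F$. Since $z$ vanishes on $\partial F$, Proposition 1 gives $z=0$. This holds for each $F$, so $\xi=0$. Then $A\eta=0$, and hence $\eta=0$.

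By (B), near the origin each fiber of $L$ has at most $2^r/2^{r-k}=2^k$ points. This proves the second assertion. A continuous path in a finite set is constant, which proves the first. ∎

*Proof of Theorem 3.* Scale $D$ to diameter $1$. There are at most $1/\mu$ faces, so the second assertion follows from the first. Let $z^0$ and $g^0_f$ be the heights and gradients of the terrain, and put $G_0=\sum_f|g_f^0|^2\le\mu^2/100$.

Let $Z$ be the complex algebraic set of all positions $(p_v+u_v,z_v)\in\mathbb C^3$ of the vertices that have $u_v=0$ and $z_v=0$ on the boundary and the same squared edge lengths as the terrain. For a point of $Z$, let $g_f$ be the gradient of $z$ with respect to the original top view $p$, and put $G=\sum_f|g_f|^2$. Let $Z_0$ be the connected component of $Z\cap\{G\le\mu/20\}$ containing the terrain. We shall show that $Z_0$ is an isolated point of $Z$.

*Step 1: on $Z_0$, the curvatures are almost preserved.* Let $B_f$ be the differential of the affine map $p\mapsto p+u$ on a face $f$. The three edge equations of $f$ say that
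$$B_f^TB_f=I+E_f,\qquad\text{where }E_f:=g_f^0(g_f^0)^T-g_fg_f^T.$$
The operator norms satisfy $\sum_f\|E_f\|\le G+G_0\le0.06\mu\le0.06$.

Define the symmetric matrix $M_f=(I+E_f)^{1/2}$ by the binomial series. The matrix $B_fM_f^{-1}$ is complex orthogonal. Its determinant is $1$ at the initial terrain, hence on all of $Z_0$. So it has the form $\alpha_fI+\beta_fJ$ with $\alpha_f^2+\beta_f^2=1$. It multiplies the linear functional $[x]:=x_1+ix_2$ by the nonzero number $\rho_f:=\alpha_f+i\beta_f$.

For a real unit vector $\tau$ we therefore have
$$[B_f\tau]=\rho_f\,(1+w_{f,\tau})\,[\tau],\qquad\text{where }w_{f,\tau}:=(\tau+iJ\tau)\cdot(M_f-I)\tau.$$
Along a common edge of $f'$ and $f$ we have $B_f\tau=B_{f'}\tau$, so
$$\rho_f(1+w_{f,\tau})=\rho_{f'}(1+w_{f',\tau}).\tag{5}$$

The binomial series gives $\|M_f-I-\frac12E_f\|\le0.14\|E_f\|^2$. Since $|\tau+iJ\tau|=\sqrt2$, the number $w=w_{f,\tau}$ satisfies $|w|\le0.72\|E_f\|$ and $|\log(1+w)-w|\le0.28\|E_f\|^2$. Consequently,
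$$\left|\log(1+w_{f,\tau})-\tfrac12(\tau+iJ\tau)\cdot E_f\tau\right|\le\tfrac12\|E_f\|^2.\tag{6}$$

Take a non-boundary vertex $v$. Sum $\log(1+w_{f,\tau})-\log(1+w_{f',\tau})$ over the edges at $v$, where $f'$ precedes $f$. By (5), the sum lies in $2\pi i\mathbb Z$. It is continuous on $Z_0$ and vanishes at the initial terrain, so it vanishes identically.

Now substitute (6). The terms $\tau\cdot E_f\tau$ and $\tau\cdot E_{f'}\tau$ cancel. By (1), the remaining main terms add up to $i(\Omega_v(z^0)-\Omega_v(z))$. Each face at $v$ occurs twice in the sum, so
$$|\Omega_v(z)-\Omega_v(z^0)|\le\sum_{f\ni v}\|E_f\|^2.$$

*Step 2: on $Z_0$, we have $G<\mu/20$.* By Definition 1, $|\Omega_v(z^0)|\le\frac12\sum_{f\ni v}|g_f^0|^2$. Each face has three vertices. Hence Proposition 1 and Step 1 give
$$\mu G\le\int_D|\nabla z|^2\le\tfrac32G_0+3(G+G_0)^2\le0.015\mu^2+3(0.06\mu)^2<0.03\mu^2.$$

*Step 3: $Z_0$ is a point.* The set $Z_0$ is closed in $Z$. It is open by Step 2, because $Z$ is locally connected.

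It is also bounded. Indeed, $z$ is bounded because $G$ is. For a face with a boundary edge of direction $\tau$, we have $B_f\tau=\tau$, so $\rho_f(1+w_{f,\tau})=1$. By (5), all $\rho_f$ and $\rho_f^{-1}=\alpha_f-i\beta_f$ are then bounded. Hence so are all $B_f$ and $u$.

Thus $Z_0$ is a compact connected component of a complex affine algebraic set, and so it is a single point. ∎

## 5 Flexibility in Euclidean geometry

### 5.1 Statement of the result

**Theorem 4.** *There is a flexible terrain over a triangle, with $8$ vertices. There is a flexible star-shaped polyhedron with $9$ vertices.*

By Theorem 1, this terrain is rigid in $I^3$. So some Euclidean mechanisms have no isotropic counterpart with the same top view and boundary.

**Corollary 1.** *The boundary of every convex polyhedron is a Hausdorff limit of flexible star-shaped polyhedra.*

In the proof, some faces shrink to a point. Theorem 2 shows that such a degeneration cannot be avoided when the vertices converge and the triangulation is fixed.

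### 5.2 Proof of the result

Take the points $N=(0,0,-30)$, $S=(0,0,30)$, and $W_1,\dots,W_6$ from the table. The last column lists their images under the map $\Pi(x,y,z)=(y+z,\,x)$, which sends $N$ and $S$ to $(-30,0)$ and $(30,0)$.

| $j$ | $W_j$ | $\Pi(W_j)$ |
|---|---|---|
| 1 | $(8,-1,0)$ | $(-1,8)$ |
| 2 | $(7,-4,0)$ | $(-4,7)$ |
| 3 | $(0,39,-60)$ | $(-21,0)$ |
| 4 | $(-1,8,0)$ | $(8,-1)$ |
| 5 | $(-4,7,0)$ | $(7,-4)$ |
| 6 | $(-15,36,60)$ | $(96,-15)$ |

Consider the *suspension* with the twelve oriented faces $SW_jW_{j+1}$ and $NW_{j+1}W_j$, where the indices are taken modulo $6$.

**Lemma 5.** *The suspension has a flexion in which the distance $NS$ varies.*

*Proof.* Write $W_j=(\zeta_j,h_j)\in\mathbb C\times\mathbb R$ and $r_j=|\zeta_j|$. We have
$$r_1=r_2=r_4=r_5=\sqrt{65},\qquad h_1=h_2=h_4=h_5=0,\qquad r_3=r_6=39,\qquad h_3=-h_6.$$
For $t$ near $30$, move $N$ and $S$ to $(0,0,-t)$ and $(0,0,t)$, and put
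$$h_j(t)=30h_j/t,\qquad r_j(t)^2=r_j^2+h_j^2+900-h_j(t)^2-t^2.$$
Any point with height $h_j(t)$ at distance $r_j(t)$ from the $z$-axis has the same distances to the two poles as $W_j$ had. The equalities among the $r_j$ and among the $h_j$ persist for all $t$.

To preserve the length of $W_jW_{j+1}$, the angle $\theta_j(t)$ from $W_j$ to $W_{j+1}$ about the $z$-axis must satisfy
$$r_j(t)^2+r_{j+1}(t)^2-2r_j(t)r_{j+1}(t)\cos\theta_j(t)+(h_j(t)-h_{j+1}(t))^2=|W_j-W_{j+1}|^2.\tag{7}$$
The initial angles are the arguments of the numbers $\bar\zeta_j\zeta_{j+1}$. For $j=1,\dots,6$, these numbers are
$$60-25i,\quad-156+273i,\quad312+39i,\quad60+25i,\quad312-39i,\quad-156-273i.$$
None is real, so (7) determines each $\theta_j(t)$ continuously for $t$ near $30$.

In each of the pairs of indices $\{1,4\}$, $\{2,6\}$, $\{3,5\}$, the two equations (7) coincide and the initial angles are opposite. The common right sides are $10$, $5498$, and $4562$, respectively. Hence the angles in each pair stay opposite, and $\sum_j\theta_j(t)=0$. So the hexagon $W_1\dots W_6$ closes up for all $t$ near $30$. ∎

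**Lemma 6.** *After the face $NW_1W_6$ is removed, $\Pi$ maps the suspension homeomorphically onto a triangle.*

*Proof.* The doubled oriented areas of the images of $SW_jW_{j+1}$ for $j=1,\dots,6$ are
$$55,\quad357,\quad51,\quad65,\quad609,\quad63.$$
Those of $NW_{j+1}W_j$ for $j=1,\dots,5$ are
$$5,\quad63,\quad9,\quad115,\quad51.$$
All eleven are positive. They add up to $1443$, the doubled area of the image of the boundary triangle $NW_6W_1$.

So $\Pi$ preserves orientation on each face of the remaining disk, and is therefore open on its interior. The number of preimages of a generic point equals the winding number of the boundary, which is $1$ inside the triangle and $0$ outside. Openness now implies that $\Pi$ maps the interior of the disk injectively into the interior of the triangle. The boundary is mapped injectively as well. ∎

*Proof of Theorem 4.* Rotate space so that the kernel of $\Pi$, spanned by $(0,1,-1)$, becomes vertical. By Lemma 6, the eleven faces form a terrain. The triangle $NW_6W_1$ keeps its shape in the flexion of Lemma 5, so we may hold it fixed. This is the required flexible terrain.

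Take a point $O$ far below the terrain. The central projection from $O$ is close to the top view, so the eleven faces keep their orientation under it. By the argument of Lemma 6, the cones from $O$ over these faces tile the trihedral angle over $NW_6W_1$. Hence the terrain and the three triangles $ONW_6$, $OW_6W_1$, $OW_1N$ form an embedded sphere with nine vertices. It flexes with these three triangles fixed.

A point inside the trihedral angle and close to $O$ lies strictly on the inner side of the planes of all fourteen faces. A ray from this point can leave the enclosed solid but cannot re-enter it. So the polyhedron is star-shaped, and it remains so during a small flexion. ∎

*Proof of Corollary 1.* Let $O$ be an interior point of the convex polyhedron and $X$ an interior point of a face. Near $X$, place a very small similar copy of the flexible terrain, with its vertical direction parallel to $OX$. Its central projection from $O$ to the face is a triangulated triangle.

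Extend this to a triangulation of the whole convex surface. Then return the eight projected vertices to their places on the terrain. The result is flexible and is star-shaped with respect to $O$. It tends to the convex surface as the copy shrinks to $X$. ∎

## 6 Flexibility in isotropic geometry

### 6.1 Definition

For a polyhedron in $I^3$, let $\epsilon_f=\pm1$ be the orientation of the top view of a face $f$, and let $z_f$ be the affine function whose graph contains $f$. The *thickness* over a generic point $p$ of the plane is $H(p)=\sum\epsilon_fz_f(p)$, summed over the faces whose top views contain $p$. The *oriented volume* is $\int H$. For an embedded polyhedron oriented by the outer normal, this is the usual volume.

The *isotropic bellows conjecture* [12, Problem 5] asks whether the volume is preserved by isotropic isometric deformations.

### 6.2 Statement of the results

We first describe the top views over which flexible polyhedra exist.

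**Proposition 2.** *A top view carries a polyhedron that is flexible in $I^3$ if and only if it carries complex heights $z$, not given by an affine function, with $\Omega_v(z)=0$ at all vertices.*

**Theorem 5.** *In $I^3$ there is an embedded flexible octahedron with non-constant volume. There is also an embedded flexible torus with non-constant volume whose metric dual has convex faces.*

The octahedron has zero curvature at all vertices. The torus shows that this is not the cause of the failure, because it is dual-convex in the sense of [12]. The actual cause is that flexibility is invariant under more transformations than the volume is. For $\ell\in\mathbb R^2$, consider the projective transformation
$$T_\ell(p,z)=\frac{(p,z)}{1+\ell\cdot p}.$$
It keeps the vertical direction and is close to the identity for small $\ell$.

**Theorem 6.** *Let a polyhedron be flexible in $I^3$, and let no two of its edges have top views sharing a segment. Then for almost every $\ell$ such that all $1+\ell\cdot p_v>0$, its image under $T_\ell$ has an isotropic isometric deformation with non-constant volume.*

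### 6.3 Proof of the results

*Proof of Proposition 2.* If $z=a+ib$ is as stated, then $\Omega_v(a)=\Omega_v(b)$ and $\Omega_v(a,b)=0$. So $a\cos t+b\sin t$ is an isotropic isometric deformation. It is nontrivial because $a$ and $b$ are not both affine.

Conversely, suppose that there is no such $z$. Subtracting affine functions, normalize all heights to vanish on one face. The homogeneous map $z\mapsto(\Omega_v(z))_v$ then vanishes only at $0$, so its complex fibers are bounded, and hence finite. Thus each deformation is trivial. ∎

*Proof of Theorem 5.* For $j$ modulo $3$, let $A_j$ have top view $e^{2\pi ij/3}$ and height $0$. Let $B_j$ have top view $e^{\pi i/6}e^{2\pi ij/3}$ and height $t>0$. The two horizontal triangles and the faces $A_jA_{j+1}B_{j+1}$ and $A_jB_{j+1}B_j$ form Schönhardt's embedded octahedron [22], which is known to be infinitesimally flexible in Euclidean geometry [23]. No face is vertical, because the six top views are distinct points of a circle.

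Put $u=0$ at the vertices $A_j$ and $u=-t^2Jp$ at the vertices $B_j$. Equation (2) is clear for the horizontal edges. For a lateral edge whose top view subtends the angle $\theta$ at the origin, it reads $t^2(1-2\sin\theta)=0$. This holds because $\theta=\pi/6$ or $5\pi/6$. By Lemma 1, all curvatures vanish for each $t$. So varying $t$ is an isotropic isometric deformation, while the volume is positive and proportional to $t$.

For the torus, put $s_1=\sqrt{1+t}$ and $s_2=\sqrt{4+t}$ with $t\ge0$, as in the deformation of generalized T-nets in [12, Section 4.3]. Consider the parallelogram with the vertices
$$(r,h)=(1,0),\quad(2,s_1),\quad(3,s_1+s_2),\quad(2,s_2).$$
For each of them take the square with the vertices $(\pm r,\pm r,h)$, and join consecutive squares by trapezoids. We get an embedded torus whose top view does not depend on $t$.

Up to a symmetry of the square and the direction of traversal, the gradients of the four faces around any vertex are
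$$(s_1,0),\quad(s_2,0),\quad(0,s_2),\quad(0,s_1).$$
They form a convex quadrilateral of area $(s_2^2-s_1^2)/2=3/2$. So the dual faces are convex and the curvatures are constant. The volume is
$$\int_1^38r\,(s_2-s_1)(1-|r-2|)\,dr=16\left(\sqrt{4+t}-\sqrt{1+t}\right),$$
which is not constant. ∎

*Proof of Theorem 6.* Let $z(t)$ be a nontrivial deformation. The map $T_\ell$ takes the plane $z=g\cdot p+c$ to a plane with gradient $g-c\ell$. For the faces around $v$ we have $c=z_v-g\cdot p_v$. So their gradients undergo the affine map
$$g\mapsto g+(g\cdot p_v)\,\ell-z_v\ell,$$
whose determinant is $1+\ell\cdot p_v$. Thus $T_\ell$ multiplies $\Omega_v$ by a number independent of the heights, and takes the deformation to a deformation. This extends the invariance observed for nets in [12, Section 4.2].

Let $H_t$ be the thickness at time $t$. At a generic point of the top view of an edge between faces $f$ and $f'$, the gradient of $H_t$ jumps by $\pm(g_f-g_{f'})$, with a sign independent of $t$. Here we use that no other edge overlaps this one. If $H_t=H_0$ almost everywhere, then $z(t)-z(0)$ has the same gradient on all faces, so it is affine. Hence we can fix $t$ such that $H_t-H_0$ is not zero almost everywhere.

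The map $T_\ell$ multiplies areas in the top view by $(1+\ell\cdot p)^{-3}$ and heights by $(1+\ell\cdot p)^{-1}$. So the volumes of the images at times $t$ and $0$ differ by
$$\Delta(\ell)=\int\bigl(H_t(p)-H_0(p)\bigr)(1+\ell\cdot p)^{-4}\,dp.$$
This is a real analytic function on the convex open set of admissible $\ell$. Its Taylor coefficients at $\ell=0$ are nonzero multiples of the moments of $H_t-H_0$. A nonzero bounded function with compact support has a nonzero moment. Therefore $\Delta$ is not identically zero, and so it is nonzero almost everywhere. ∎

## 7 Conclusion and open problems

In isotropic geometry, a terrain with fixed boundary is rigid without any convexity assumption. In Euclidean geometry, this rigidity survives for shallow terrains and for polyhedra near a triangulated convex surface. It fails for steep terrains and for star-shaped polyhedra. For closed polyhedra, isotropic geometry is the more permissive of the two, since the volume can change.

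The bounds in Theorems 2 and 3 depend on the triangulation. For Theorem 2 this is unavoidable by Corollary 1. For Theorem 3 we do not know.

**Problem 1** (Uniform slope bound). Is there an absolute constant $c>0$ such that every terrain with slopes less than $c$ is rigid in Euclidean geometry?

Our example has one more vertex than the smallest embedded flexible polyhedron [8].

**Problem 2** (Fewest vertices). Is there a flexible star-shaped polyhedron with eight vertices?

Proposition 2 is an algebraic criterion. It does not give the geometric list of flexible octahedra in $I^3$ requested in [12, Problem 4], which we leave open. Theorem 6 suggests a related question.

**Problem 3** (Euclidean limits). Which flexible polyhedra in $I^3$ are limits of vertically rescaled Euclidean flexible polyhedra, together with their deformations?
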